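# A chip game for the unimodular Frostman and Billingsley lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main results of Baccelli, Haji-Mirsadeghi and Khezeli on unimodular Hausdorff dimension are analogues of the lemmas of Frostman and Billingsley. We derive both from one elementary construction. Chips accumulate on the points of the space, and overloaded balls discard them. The chips that remain form a Frostman weight, and the balls that discarded chips form a covering. One mass transport compares the two. This replaces the Hahn–Banach theorem, $L^1$–$L^\infty$ duality and both random covering arguments of the original proofs. It also turns the upper bound in Billingsley's lemma into an equality.

## 1. Definitions and results

We use the definitions of [BHK] but none of its results.

A *discrete space* is a metric space whose bounded sets are finite. Write $N_r(v)$ for the closed ball of radius $r$ about $v$, and $w(S)=\sum_{v\in S}w(v)$. Throughout, $[D,o]$ is a *unimodular* random pointed discrete space. This means that

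$$
\mathbb E\sum_{v\in D}F(o,v)=\mathbb E\sum_{v\in D}F(v,o) \tag{MT}
$$

for every measurable, isomorphism-invariant function $F(u,v)=F[D,u,v]\ge0$.

An *equivariant process* assigns random marks to each unpointed discrete space, measurably and with a law that respects isometries. It need only be defined for almost every realization of $D$. We use two standard observations (compare [AL]).

* In (MT), $F$ may depend on an equivariant process: average over the marks first.
* An equivariant property that holds a.s. at $o$ holds a.s. at every point: take $F(u,v)=\mathbf 1\{\text{it fails at }v\}$.

Fix $\alpha\ge0$ and $M\ge1$. A *weighted family of balls* is an equivariant process of coefficients $c_r(v)\ge0$, for $v\in D$ and $r\ge M$, with finitely many nonzero coefficients at each $v$. Put

$$
\operatorname{cost}(c)=\mathbb E\sum_r c_r(o)\,r^\alpha,
\qquad
\operatorname{cov}_c(u)=\sum_{v,r}c_r(v)\,\mathbf 1\{u\in N_r(v)\}.
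$$

The *weighted content* $\xi^\alpha_M$ is the infimum of $\operatorname{cost}(c)$ over families with $\operatorname{cov}_c\ge1$ everywhere, a.s. The *Hausdorff content* $\mathcal H^\alpha_M$ is the same infimum over ordinary coverings, in which each point is the centre of at most one ball, with coefficient 1. Thus $\xi^\alpha_M\le\mathcal H^\alpha_M$, and $\mathcal H^\alpha_M$ is nondecreasing in $\alpha$ and $M$. The *unimodular Hausdorff dimension* and *size* are

$$
\dim D=\sup\{\alpha\ge0:\mathcal H^\alpha_1=0\},
\qquad
\mathcal M^\alpha=\Big(\lim_{M\to\infty}\mathcal H^\alpha_M\Big)^{-1},
$$

with $\sup\emptyset=0$.

A *Frostman weight* is a measurable function $w(v)=w[D,v]\in[0,M^\alpha]$, using no extra randomness, such that almost surely

$$
w(N_r(v))\le r^\alpha\qquad\text{for all }v\in D,\ r\ge M .
$$

**Theorem 1 (Frostman lemma; [BHK, Theorem 7.2]).**

(i) *There is a Frostman weight $w$ with $\mathbb E\,w(o)=\xi^\alpha_M$.*

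(ii) *If $\dim D<\alpha$, or if $\dim D=\alpha$ and $\mathcal M^\alpha<\infty$, then $w(o)>0$ with positive probability.*

Write $\overline{\operatorname{gr}}\,f(r)$ and $\underline{\operatorname{gr}}\,f(r)$ for the upper and lower limits of $\log f(r)/\log r$ as $r\to\infty$.

**Theorem 2 (Billingsley lemma, sharpened).** *Let $g:D\to[0,\infty)$ be an equivariant process, and let $\gamma=\overline{\operatorname{gr}}\;g(N_r(o))$.*

(a) *Almost surely on the event $\{g\not\equiv0\}$, we have $\dim D\le\gamma$.*

(b) *If $\mathbb E\,g(o)<\infty$, then $\operatorname{ess\,inf}\gamma\le\dim D$.*

(c) *Almost surely, $\gamma\le\overline{\operatorname{gr}}\;\mathbb E\,g(N_r(o))$.*

In particular, if $\mathbb E\,g(o)<\infty$ and $g\not\equiv0$ a.s., then

$$
\operatorname{ess\,inf}\,\underline{\operatorname{gr}}\;g(N_r(o))
\;\le\;\dim D
\;=\;\operatorname{ess\,inf}\,\overline{\operatorname{gr}}\;g(N_r(o))
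\;\le\;\overline{\operatorname{gr}}\;\mathbb E\,g(N_r(o)).
$$

Theorem 5.6 of [BHK] is this chain with "$\le$" in place of "$=$". It is stated there assuming only $0<\mathbb E\,g(o)<\infty$. Under that hypothesis, (b) and (c) still give the outer inequalities. The middle one must then be read on $\{g\not\equiv0\}$, as in (a), because $\gamma=-\infty$ off that event.

### Previous proofs

The only proofs I know are those of [BHK], which also appear in the companion preprint [BHK2]. They consist of three separate arguments.

1. Theorem 1(i) follows Howroyd's method for compact metric spaces ([H]; see [M, Theorem 8.17]). The weighted content is extended to a sublinear functional on $L^1$ and shown to be continuous. Hahn–Banach gives a linear functional below it, which is represented by an element of $L^\infty$. That element is then shown to be nonnegative and to satisfy the ball bounds [BHK, Lemma 7.6 and Proposition 7.7].
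2. Theorem 1(ii) requires turning weighted coverings into ordinary ones. This is done by randomized rounding, with an exponential estimate for the uncovered points [BHK, Lemma 7.8].
3. Billingsley's lemma uses a strengthened mass distribution principle and a second random covering, with its own exponential estimate [BHK, Lemmas 5.3 and 5.4].

### What is new

We construct the weight and the covering together. The weight is nonnegative and satisfies the ball bounds by construction. The covering has integer coefficients, so nothing needs rounding. Running the construction for many days gives Theorem 1(i), and running it for one day gives Theorem 1(ii). No separation, minimax or duality theorem is used. Completeness of $L^2$ enters once, to show that a supremum is attained.

Theorem 2 then follows without constructing any further covering. The equality in it answers Problem 5.12 of [BHK].

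Several ingredients have classical sources. Charging the cost of a set to the points it covers comes from the analysis of greedy set covering [L, C]. Using queue lengths as dual variables comes from max-weight scheduling [TE], and our chip values are a form of its quadratic potential. The inspection schedule is the usual countable colouring of a locally finite Borel graph [KST].

## 2. Proof of Theorem 1

Let $W$ be the set of Frostman weights, and put

$$
m=\sup_{w\in W}\mathbb E\,w(o)\in[0,M^\alpha].
$$

### Step 1. The easy inequality

This is the usual mass distribution argument. If $w\in W$ and $\operatorname{cov}_c\ge1$, then (MT) gives

$$
\mathbb E\,w(o)\le\mathbb E\big[w(o)\operatorname{cov}_c(o)\big]
=\mathbb E\sum_r c_r(o)\,w(N_r(o))\le\operatorname{cost}(c).
$$

Hence

$$
m\le\xi^\alpha_M\le\mathcal H^\alpha_M. \tag{1}
$$

### Step 2. The game

We first schedule the balls so that overlapping ones never act at the same time. Give the points i.i.d. uniform labels in $[0,1]$. Enumerate as $(r_i,I_i)_{i\ge1}$ all pairs consisting of a rational number $r\ge M$ and an open interval $I$ with rational endpoints. In *round $i$*, the ball $N_{r_i}(v)$ is *inspected* if $v$ is the only point of $N_{2r_i}(v)$ whose label lies in $I_i$.

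By the triangle inequality, the balls inspected in one round are disjoint. Since balls are finite and labels are a.s. distinct, every ball of rational radius at least $M$ is inspected in infinitely many rounds.

Fix $K>0$. Each point has a stack of chips, initially empty. The *value* of a chip is its position in the stack, counted from the bottom. Thus **the value of the top chip equals the size of the stack**. Each day has two phases.

* *Morning.* One chip is put on top of every stack.
* *Afternoon.* Rounds $1,2,\dots$ are run. An inspected ball $N_r(v)$ that holds more than $Kr^\alpha$ chips *fires*: every nonempty stack in it pays its top chip to the centre $v$. Paid chips leave the game.

During an afternoon the stacks only shrink, so each is eventually constant. Let $X_n(v)$ be the size of the stack at $v$ at the end of day $n$, with $X_0=0$. Let $c^n_r(v)$ count the firings with centre $v$ and radius $r$ in the first $n$ days. These are equivariant processes, since they are obtained from the labels by countably many measurable operations that do not refer to the root.

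The game has three properties.

**The remaining chips give a Frostman weight.** A ball starts each afternoon with finitely many chips and loses at least one whenever it fires. So every ball of rational radius $r\ge M$ is eventually inspected without firing. Therefore

$$
X_n(N_r(v))\le Kr^\alpha .
$$

Letting rational radii decrease to $r$ extends this to all real $r\ge M$. In particular $X_n\le KM^\alpha$. Averaging $X_n/K$ over the labels, with $D$ fixed, gives an element of $W$. Hence

$$
\mathbb E\,X_n(o)\le Km. \tag{2}
$$

**The fired balls cover.** In $n$ days a point $u$ pays $n-X_n(u)$ chips, each at a different firing of a ball containing $u$. Hence

$$
\operatorname{cov}_{c^n}(u)\ge n-X_n(u)\ge n-KM^\alpha. \tag{3}
$$

**The fired balls are cheap.** When $N_r(v)$ fires, the total value paid to $v$ equals the number of chips the ball held, which exceeds $Kr^\alpha$. So in $n$ days the root is paid at least $K\sum_r c^n_r(o)r^\alpha$.

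On the other hand, the chip put on the root's stack on day $j+1$ is worth $X_j(o)+1$. So the root pays out at most $\sum_{j=0}^{n-1}(X_j(o)+1)$.

Apply (MT) to the total value paid by $u$ to $v$. With (2), this gives

$$
\operatorname{cost}(c^n)\le\frac1K\sum_{j=0}^{n-1}\big(\mathbb E\,X_j(o)+1\big)\le n\Big(m+\frac1K\Big). \tag{4}
$$

Since $r^\alpha\ge1$, inequality (4) also shows that a.s. each point is the centre of only finitely many firings in $n$ days. So $c^n$ is a weighted family of balls.

### Step 3. Many days, and one day

Let $n>KM^\alpha$. By (3), the family $c^n/(n-KM^\alpha)$ is admissible for $\xi^\alpha_M$. By (4),

$$
\xi^\alpha_M\le\frac{n}{n-KM^\alpha}\Big(m+\frac1K\Big).
$$

Let $n\to\infty$ and then $K\to\infty$. Together with (1), this gives

$$
\xi^\alpha_M=m. \tag{5}
$$

Now suppose that $m=0$. By (2), a.s. every stack is empty after day 1. By (3) and (4), the balls fired that day cover $D$ at cost at most $1/K$. Keeping only the largest ball at each centre gives an ordinary covering. Since $K$ is arbitrary, $\mathcal H^\alpha_M=0$.

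It follows that $\mathcal H^\alpha_1=0$, so $\dim D\ge\alpha$. Multiplying all radii by $L\ge1$ gives $\mathcal H^\alpha_L\le L^\alpha\mathcal H^\alpha_1=0$, so also $\mathcal M^\alpha=\infty$. Thus either hypothesis of (ii) forces $m>0$.

### Step 4. The supremum is attained

This is the standard parallelogram argument. Write $\|w\|^2=\mathbb E\,w(o)^2$. The sets

$$
W_k=\{w\in W:\mathbb E\,w(o)\ge m-1/k\}
$$

are nonempty, convex and decreasing. So $a_k=\inf_{w\in W_k}\|w\|^2$ increases to a finite limit $a$. Choose $w_k\in W_k$ with $\|w_k\|^2\le a+1/k$. For $l\ge k$,

$$
\|w_k-w_l\|^2=2\|w_k\|^2+2\|w_l\|^2-4\Big\|\frac{w_k+w_l}2\Big\|^2\le4\Big(a+\frac1k-a_k\Big).
$$

So $(w_k(o))$ is Cauchy in $L^2$, and a subsequence converges a.s. Let $w$ be the pointwise lower limit of the functions $w_k$ along that subsequence. Then $w\in W$ by Fatou's lemma in each ball, and $\mathbb E\,w(o)=m$ by bounded convergence. With Step 3, this proves (i) and (ii). ∎

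## 3. Proof of Theorem 2

Take $M=1$. We use the following standard fact.

$(*)$ *If random variables $Y_r\ge0$ are nondecreasing in $r$ and $\mathbb E\,Y_r=O(r^\alpha)$, then $\overline{\operatorname{gr}}\;Y_r\le\alpha$ a.s.*

Indeed, for $\beta>\alpha$ the series $\sum_{j\ge0}2^{-j\beta}Y_{2^j}$ has finite mean. Its terms are therefore a.s. bounded, and monotonicity gives $Y_r=O(r^\beta)$.

**(c)** Apply $(*)$ to $Y_r=g(N_r(o))$, for each rational $\alpha>\overline{\operatorname{gr}}\;\mathbb E\,g(N_r(o))$.

**(b)** Let $\alpha>\dim D$, and let $w$ be the weight of Theorem 1. By (MT), for $r\ge1$,

$$
\mathbb E\big[w(o)\,g(N_r(o))\big]=\mathbb E\big[g(o)\,w(N_r(o))\big]\le r^\alpha\,\mathbb E\,g(o).
$$

By $(*)$, we have $\gamma\le\alpha$ a.s. on $\{w(o)>0\}$. This event has positive probability, so $\operatorname{ess\,inf}\gamma\le\alpha$.

**(a)** Let $\alpha$ be a rational number for which the event $A=\{g\not\equiv0,\ \gamma<\alpha\}$ has positive probability. Then $\alpha>0$, and it suffices to show that $\dim D\le\alpha$. Divide $g$ by its maximal function:

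$$
g^*(u)=\sup_{r\ge1}\frac{g(N_{2r}(u))}{r^\alpha},
\qquad
f(u)=\frac{g(u)}{g^*(u)},
$$

with $f(u)=0$ when $g^*(u)$ is $0$ or $\infty$.

For $r\ge1$ and $u\in N_r(v)$ we have $N_r(v)\subseteq N_{2r}(u)$, so $g^*(u)\ge r^{-\alpha}g(N_r(v))$. Summing over $u$ gives $f(N_r(v))\le r^\alpha$. Hence averaging $f$ over the marks gives a Frostman weight.

On $A$, the function $g^*$ is finite everywhere, because $N_{2r}(u)\subseteq N_{2r+d(o,u)}(o)$. So $f\not\equiv0$ on $A$, and therefore $\mathbb E f(o)>0$. By (1), $\mathcal H^\alpha_1>0$, and so $\dim D\le\alpha$. ∎

## 4. Covering a general function

Proposition 7.7 of [BHK] extends Theorem 1 from coverings of the constant 1 to coverings of an integrable function. The same game proves this extension.

Let $h(v)=h[D,v]\ge0$ be measurable, with $\mathbb E\,h(o)<\infty$. Put

$$
\xi(h)=\inf\{\operatorname{cost}(c):\operatorname{cov}_c\ge h\text{ a.s.}\},
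\qquad
m(h)=\sup_{w\in W}\mathbb E[w(o)h(o)].
$$

We claim that $\xi(h)=m(h)$ and that the supremum is attained. Steps 1 and 4 apply with $\mathbb E[w(o)h(o)]$ in place of $\mathbb E\,w(o)$, using dominated convergence in Step 4. It remains to prove $\xi(h)\le m(h)$.

Suppose first that $h$ is bounded and integer-valued. Give each point $v$ exactly $h(v)$ chips every morning. On day $j+1$ these are worth at most $h(v)(X_j(v)+h(v))$ in total. So (3) and (4) become

$$
\operatorname{cov}_{c^n}\ge nh-KM^\alpha,
\qquad
\operatorname{cost}(c^n)\le n\Big(m(h)+\frac{\mathbb E[h(o)^2]}K\Big).
$$

Add a ball of radius $M$ with coefficient $KM^\alpha$ at every point, and divide by $n$. Letting $n\to\infty$ and then $K\to\infty$ gives $\xi(h)\le m(h)$.

For general $h$, put $h_k=\lfloor k\min(h,k)\rfloor/k$. By homogeneity, $\xi(h_k)\le m(h_k)\le m(h)$. Adding at each $v$ a ball of radius $M$ with coefficient $h(v)-h_k(v)$ gives

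$$
\xi(h)\le m(h)+M^\alpha\,\mathbb E[h(o)-h_k(o)].
$$

The last term tends to 0, which proves the claim. Finally, if $h(o)>0$ a.s., then $m>0$ implies $m(h)>0$. So Theorem 1(ii) extends as well.
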